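\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Sb}{{\mathbb S}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\upket}{|\!\uparrow\rangle}
\newcommand{\downket}{|\!\downarrow\rangle}
\newcommand{\scal}[2]{\big\langle #1,\,#2\big\rangle}

\begin{document}

\title{An Elementary Proof of Dynamical Localization\\
for Quantum Walks with Random Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joye and Merkli proved exponential dynamical localization for the coined
quantum walk on $\Z$ whose coins carry i.i.d.\ random phases. We give a short
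proof of their theorem that uses no Green's function, no Lyapunov exponent and
no result on products of random matrices. In finite volume, the modulus of an
eigenvector is an explicit product along a Markov chain on the circle, and the
mean of this product is estimated with Fourier series. The constants are
explicit, and the original hypothesis on the support of the phases is not
needed.
\end{abstract}

\section{Introduction}

A coined quantum walk on $\Z$ is a discrete time unitary evolution in which a
two-component spin is rotated by a coin matrix and then directs a step to the
right or to the left. A constant coin typically produces ballistic motion. Joye
and Merkli \cite{JM} showed that transport stops when the rows of the coin are
multiplied by independent random phases at each site: the transition
amplitudes, maximized over all times, decay exponentially with the distance in
expectation.

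Their proof follows the fractional moment method \cite{AM}. Furstenberg's
theorem gives a positive Lyapunov exponent, once non-compactness and strong
irreducibility have been checked. Together with the continuity of the exponent,
this yields negative moment bounds for the transfer matrices, as in \cite{CKM}.
An a priori estimate and two decouplings turn these into decay of fractional
moments of the Green's function. A theorem of Hamza, Joye and Stolz \cite{HJS}
then leads from the Green's function to the dynamics.

Later work has mainly widened the class of models. Ahlbrecht, Scholz and Werner
\cite{ASW} obtain superpolynomial decay for a large class of i.i.d.\ coins from
Furstenberg's theorem and multiscale analysis. For the related CMV matrices
with i.i.d.\ coefficients, the single scale proofs of \cite{BDF} and \cite{Z}
allow singular distributions, and rest on positivity of the Lyapunov exponent
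and large deviation estimates. Simon \cite{Si} and, recently, Joye, Schaefer
and Warzel \cite{JSW} give other routes from fractional moments to dynamical
localization, in which the decay of these moments is an input.

\medskip

In this paper we prove the theorem of \cite{JM} directly, in three steps. We
solve the eigenvalue equation in finite volume by a scalar recursion on the
unit circle. We average over one phase, which replaces the random eigenvalue by
a uniformly distributed parameter. The remaining expectation is then given by a
power of one operator on $L^2$ of the circle, and the triangle inequality shows
that these powers decay. No result from the literature on random operators is
used.

\medskip

Several of the ideas have a history. The plan of bounding a finite volume
eigenfunction correlator by a product of $L^2$ contractions is that of Kunz and
Souillard \cite{KS} for Schr\"odinger operators; see also \cite{D}, \cite{DS}.
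The lack of a CMV version of their method is noted in \cite{BDF} and \cite{B}.
The averaging identity, Lemma \ref{average}, is classical \cite{Al}, \cite{GN}.
Its use for correlators follows Aizenman \cite{A} and, for unitary operators,
Simon \cite[Section 4]{Si}, which is the closest earlier argument to our second
step. Simon passes to a fractional power at that point, whereas we keep the
first power. Our recursion is a form of the Schur algorithm, and for uniform
phases it is the composition of random phase scatterers of \cite{ATAF}.
Finally, Shubin, Vakilian and Wolff \cite{SVW} studied the Anderson model
through the norm of an averaged unitary representation of
${\rm SL}_2({\mathbb R})$, and Lemma \ref{gap} is an elementary case of the gap
they found. What we add is the observation that, for this walk, the first power
of the eigenvector ratio leads exactly to such an operator, with the disorder
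acting by convolution. This is what makes the other tools unnecessary.

\section{Setup and Main Results}

The walk acts on $\C^2\otimes l^2(\Z)$, with orthonormal basis
$\sigma\otimes n=|\sigma\rangle\otimes|n\rangle$, where
$\sigma\in\{\uparrow,\downarrow\}$ and $n\in\Z$. Scalar products are linear in
the second argument. Fix $r\in(0,1)$ and let $t=\sqrt{1-r^2}$. One time step is
the unitary operator given by
\begin{equation}\label{action}
\begin{aligned}
U_\omega\,\upket\otimes|n\rangle
 &= \phantom{-}\e^{-\ii\omega_n^\uparrow}t\,\upket\otimes|n+1\rangle
   +\e^{-\ii\omega_n^\downarrow}r\,\downket\otimes|n-1\rangle,\\
U_\omega\,\downket\otimes|n\rangle
 &= -\e^{-\ii\omega_n^\uparrow}r\,\upket\otimes|n+1\rangle
   +\e^{-\ii\omega_n^\downarrow}t\,\downket\otimes|n-1\rangle.
\end{aligned}
\end{equation}
The phases $\omega_n^\uparrow,\omega_n^\downarrow$, $n\in\Z$, are i.i.d.\ with
law $\mu$ on $\T={\mathbb R}/2\pi\Z$. We write $\Sb$ for the unit circle in
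$\C$ and $\lambda$ for its normalized arc length measure.

\medskip

{\bf Main result.} For $\dd\mu(\theta)=\tau(\theta)\dd\theta$, the bound is
expressed through the three numbers
\begin{equation}\label{constants}
B=2\pi\|\tau\|_\infty\geq 1,\qquad
\kappa=\sup_{p\in\Z\setminus\{0\}}
 \Big|\int_\T\e^{-\ii p\theta}\,\dd\mu(\theta)\Big|,\qquad
\beta=\int_\Sb\frac{t}{|1+rw|}\,\dd\lambda(w).
\end{equation}

\begin{thm}[Dynamical localization]\label{main}
Let $r\in(0,1)$ and let $\mu$ have a density $\tau\in L^\infty(\T)$. Then
$$
q:=1-(1-\kappa)^2(1-\beta)
$$
lies in $(0,1)$, and for all $j,k\in\Z$ and
$\sigma,\sigma'\in\{\uparrow,\downarrow\}$,
\begin{equation}\label{loc}
\E\Big[\sup_{f\in C(\Sb),\ \|f\|_\infty\leq1}
\big|\scal{\sigma\otimes j}{f(U_\omega)\,\sigma'\otimes k}\big|\Big]
\leq B^2q^{|j-k|-3}.
\end{equation}
\end{thm}

\noindent{\bf Remarks:}\\
1) This is the main theorem of \cite{JM}, namely a bound
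$C\e^{-\alpha|j-k|}$, with $C=B^2q^{-3}$ and $\alpha=-\log q$. In \cite{JM} the
support of $\mu$ is also required to contain a non-empty open set.\\
2) As in \cite{JM}, the choice $f(z)=z^n$ controls the moments of the position
operator $X$. The standard deduction of the following statement is recalled in
the appendix.

\begin{cor}\label{moments}
Almost surely,
$\sup_{n\in\Z}\scal{U_\omega^n\Psi}{|X|^LU_\omega^n\Psi}<\infty$ for every
$L>0$ and every finitely supported $\Psi$.
\end{cor}

\subsection{Structure of $U_\omega$}

We label states and phases by the edges of $\Z$, the edge $n$ joining the sites
$n-1$ and $n$. Set
$$
e_n^\uparrow=\upket\otimes|n\rangle,\qquad
e_n^\downarrow=\downket\otimes|n-1\rangle,\qquad
\xi_n=\e^{-\ii\omega^\uparrow_{n-1}},\qquad
\eta_n=\e^{-\ii\omega^\downarrow_n}.
$$
The variables $\xi_n,\eta_n$, $n\in\Z$, are i.i.d.\ on $\Sb$, with density at
most $B$ with respect to $\lambda$. By \eqref{action}, $U_\omega$ sends
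$\psi=\sum_n(a_ne_n^\uparrow+b_ne_n^\downarrow)$ to the vector with coordinates
\begin{equation}\label{edge}
a'_n=\xi_n\,(t\,a_{n-1}-r\,b_n),\qquad
b'_{n-1}=\eta_{n-1}\,(r\,a_{n-1}+t\,b_n).
\end{equation}
The coin will enter the proof through the functions
\begin{equation}\label{Mg}
M(w)=\frac{w+r}{1+rw},\qquad g(w)=\frac{t}{|1+rw|},\qquad w\in\Sb .
\end{equation}
The M\"obius map $M$ is a diffeomorphism of $\Sb$, and
$M'(w)=t^2/(1+rw)^2$. Hence
\begin{equation}\label{jacobian}
|M'|=g^2 .
\end{equation}

\section{Proofs}

\subsection{Finite volume truncation and eigenvectors}

Define $U_N$ on the span of $\{e_n^\uparrow,e_n^\downarrow:|n|\leq N\}$ by
\eqref{edge} for $-N<n\leq N$, together with the reflections
\begin{equation}\label{bc}
a'_{-N}=\xi_{-N}\,b_{-N},\qquad b'_N=\eta_N\,a_N .
\end{equation}
Each map $(a_{n-1},b_n)\mapsto(a'_n,b'_{n-1})$ is unitary, so $U_N$ is a
unitary matrix. For every $z\in\Sb$, eigenvalue or not, define points
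$w_n=w_n(z)\in\Sb$ from right to left by
\begin{equation}\label{chain}
w_N=z^{-2}\xi_N\eta_N,\qquad
w_n=z^{-2}\xi_n\eta_n\,M(w_{n+1})\quad(-N\leq n<N).
\end{equation}
Thus $w_n$ is a continuous function of $z$ and of the $\xi_m,\eta_m$ with
$n\leq m\leq N$.

\begin{lem}\label{eigen}
If $U_N\psi=z\psi$ with $z\in\Sb$, then the coordinates of $\psi$ satisfy
$$
|b_n|=|a_n|\quad(|n|\leq N),\qquad
|a_n|=g(w_n(z))\,|a_{n-1}|\quad(-N<n\leq N).
$$
\end{lem}

\begin{proof}
Put $u_n=za_n/\xi_n$, so that $|u_n|=|a_n|$. With $a'=za$, $b'=zb$ and
$r^2+t^2=1$, the equations \eqref{edge} become
\begin{equation}\label{transfer}
t\,a_{n-1}=u_n+r\,b_n,\qquad t\,z\,b_{n-1}=\eta_{n-1}(r\,u_n+b_n).
\end{equation}
We show by downward induction that $b_n=w_nu_n$. For $n=N$ this is the second
equation in \eqref{bc}. If it holds for some $n>-N$, then \eqref{transfer}
gives
\begin{equation}\label{step}
t\,a_{n-1}=(1+rw_n)\,u_n,\qquad z\,b_{n-1}=\eta_{n-1}M(w_n)\,a_{n-1},
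\end{equation}
and the second equality says that $b_{n-1}=w_{n-1}u_{n-1}$. Now take moduli in
$b_n=w_nu_n$ and in the first equality of \eqref{step}.
\end{proof}

Fix $-N<j\leq k<N$ and set
\begin{equation}\label{defRQ}
R(z)=\prod_{n=j+1}^kg(w_n(z)),\qquad
Q_N(j,k)=Q_N(k,j)=\sum_\psi|a_j(\psi)|\,|a_k(\psi)|,
\end{equation}
where $\psi$ runs through an orthonormal basis of eigenvectors of $U_N$, with
eigenvalues $z_\psi$. By the second identity of Lemma \ref{eigen},
\begin{equation}\label{QR}
Q_N(j,k)=\sum_\psi R(z_\psi)\,|a_j(\psi)|^2
=\scal{e_j^\uparrow}{R(U_N)\,e_j^\uparrow}.
\end{equation}
In particular, $Q_N$ does not depend on the choice of basis and is continuous
in the phases. Expanding in the same basis and using the first identity of the
lemma, we get, for either order of $j$ and $k$,
\begin{equation}\label{fQ}
\big|\scal{e_j^\sigma}{f(U_N)\,e_k^{\sigma'}}\big|
\leq\|f\|_\infty\,Q_N(j,k),\qquad f\in C(\Sb).
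\end{equation}

\subsection{Reduction to a fixed spectral parameter}

\begin{lem}\label{average}
Fix all phases except $\xi_j$. Then, for every $F\in C(\Sb)$,
$$
\int_\Sb\scal{e_j^\uparrow}{F(U_N)\,e_j^\uparrow}\,\dd\lambda(\xi_j)
=\int_\Sb F\,\dd\lambda .
$$
\end{lem}

\begin{proof}
The variable $\xi_j$ multiplies the row of $U_N$ indexed by $e_j^\uparrow$ and
appears nowhere else. For $p\geq1$, the entry
$\scal{e_j^\uparrow}{U_N^pe_j^\uparrow}$ is therefore a polynomial in $\xi_j$
without constant term, and its integral is zero. This proves the claim for
$F(z)=z^p$ and, by complex conjugation, for $F(z)=z^{-p}$. It is trivial for
$F=1$. Trigonometric polynomials are dense in $C(\Sb)$, so it holds for all
$F$.
\end{proof}

The function $R$ involves only phases with index $n>j$, so the lemma applies to
$F=R$. Since $Q_N\geq0$ and the density of $\xi_j$ is at most $B$, formula
\eqref{QR} and Fubini's theorem give
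\begin{equation}\label{reduction}
\E[Q_N(j,k)]\leq B\int_\Sb\E[R(z)]\,\dd\lambda(z).
\end{equation}

\subsection{Exponential decay in finite volume}

Fix a non-random $z\in\Sb$. On $L^2(\Sb,\lambda)$, consider the operators
\begin{equation}\label{KV}
(Vh)(w)=g(w)\,h(M(w)),\qquad
(Kh)(w)=\E\big[h(z^{-2}\xi_0\eta_0\,w)\big].
\end{equation}
Both preserve $C(\Sb)$. By \eqref{jacobian} and a change of variables, $V$ is
an isometry. Integrating first over $\xi_0$, we also have
\begin{equation}\label{smooth}
\|Kh\|_\infty\leq B\|h\|_1\leq B\|h\|_2 .
\end{equation}

\begin{lem}\label{gap}
We have $0<q<1$, and $\|(KV)^d\|\leq q^{d-1}$ for all integers $d\geq0$.
\end{lem}

\begin{proof}
Let $\one$ be the constant function one and $P$ the orthogonal projection onto
it. The unit vector $V\one=g$ is positive, and it is not constant because
$r>0$. By the Cauchy--Schwarz inequality, $\beta=\langle\one,V\one\rangle$ lies
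in $(0,1)$. Note that $PVP=\beta P$.

Let $c_p=\E[\xi_0^p]$. For $p\neq0$ we have $|c_p|<1$, since $\xi_0^p$ is not
almost surely constant. Moreover $c_p\to0$ as $|p|\to\infty$ by the
Riemann--Lebesgue lemma. Hence $\kappa=\sup_{p\neq0}|c_p|<1$, and so $0<q<1$.

Put $A=\kappa I+(1-\kappa)P$. Both $K$ and $A$ are diagonal in the orthonormal
basis $\{w^p\}_{p\in\Z}$. Both fix $\one$, and for $p\neq0$ their eigenvalues
are $z^{-2p}c_p^2$ and $\kappa$ respectively. We can therefore write $K=AK'A$
with $K'$ diagonal and $\|K'\|\leq1$. Expanding $AVA$ into four terms gives
\begin{equation}\label{AVA}
\|AVA\|\leq\kappa^2+2\kappa(1-\kappa)+(1-\kappa)^2\beta=q .
\end{equation}
For $d\geq1$, the bound now follows from $(KV)^d=AK'\,(AVA\,K')^{d-1}AV$ and
$\|A\|=1$. For $d=0$ it is trivial.
\end{proof}

\begin{lem}\label{decay}
For every $z\in\Sb$, we have $\E[R(z)]\leq B\,q^{k-j-2}$.
\end{lem}

\begin{proof}
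Let $d=k-j$. If $d=0$, then $R=1$ and the claim is clear, so let $d\geq1$. For
$n<N$, denote by $\E_n$ the average over $(\xi_n,\eta_n)$. The $w_m$ with $m>n$
do not depend on this pair, so \eqref{chain} and \eqref{KV} give
$$
\E_n\big[g(w_n)\,h(M(w_n))\big]=(KVh)(M(w_{n+1})),\qquad h\in C(\Sb).
$$
Apply this to the product $R(z)$ for $n=j+1,\dots,k$ in turn, with
$h=(KV)^{n-j-1}\one$. The result is
\begin{equation}\label{power}
\E[R(z)]=\E\big[\big((KV)^d\one\big)(M(w_{k+1}))\big].
\end{equation}
By \eqref{smooth} and Lemma \ref{gap},
$\|(KV)^d\one\|_\infty\leq B\,\|V(KV)^{d-1}\one\|_2\leq B\,q^{d-2}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By \eqref{reduction} and Lemma \ref{decay},
\begin{equation}\label{finite}
\E[Q_N(j,k)]\leq B^2q^{|j-k|-2}\qquad\mbox{whenever }|j|,|k|<N .
\end{equation}
One step of the walk changes the edge label by at most one. Hence, for a
trigonometric polynomial $f$, we have
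$\scal{e_j^\sigma}{f(U_N)e_k^{\sigma'}}
=\scal{e_j^\sigma}{f(U_\omega)e_k^{\sigma'}}$
once $N$ is large. By uniform approximation, the left side converges to the
right side for every $f\in C(\Sb)$. So \eqref{fQ} gives, for every $\omega$,
$$
\sup_{f\in C(\Sb),\ \|f\|_\infty\leq1}
\big|\scal{e_j^\sigma}{f(U_\omega)\,e_k^{\sigma'}}\big|
\leq\liminf_{N\to\infty}Q_N(j,k).
$$
The supremum is measurable because $C(\Sb)$ is separable. By Fatou's lemma and
\eqref{finite}, its expectation is at most $B^2q^{|j-k|-2}$. Finally,
$\upket\otimes|j\rangle=e_j^\uparrow$ and
$\downket\otimes|j\rangle=e_{j+1}^\downarrow$, so returning from edges to sites
changes the distance by at most one. This proves \eqref{loc}. \qed

\medskip

\noindent{\bf Remarks:}\\
1) For uniform phases, \eqref{reduction} is an equality with $B=1$, and $K=P$.
Then \eqref{power} gives the exact formula $\E[Q_N(j,k)]=\beta^{|j-k|}$. Since
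$q=\beta$ in this case, the rate in \eqref{finite} is attained.\\
2) The phases need not be identically distributed. Suppose they are
independent, with densities at most $B$ with respect to $\lambda$. Their
nonzero integer powers then have densities at most $B$ as well. The mean of
such a variable has modulus at most $(B/\pi)\sin(\pi/B)<1$, the extreme case
being the uniform law on an arc of length $2\pi/B$. With this number in place
of $\kappa$, each edge contributes an operator $K_n=AK'_nA$ with the same $A$,
and \eqref{loc} follows as before.

\appendix
\section{Appendix}

\subsection{Proof of Corollary \ref{moments}}

Let $\alpha=-\log q$. For each basis vector $\phi$, \eqref{loc} shows that
$$
Y_\phi=\sum_{\sigma,j}\e^{\alpha|j|/2}\,
\sup_{n\in\Z}\big|\scal{\sigma\otimes j}{U_\omega^n\phi}\big|
$$
has finite expectation. Almost surely, then, the countably many $Y_\phi$ are
all finite. Matrix elements of a unitary operator have modulus at most one, so
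$\|\e^{\alpha|X|/4}U_\omega^n\phi\|^2\leq Y_\phi$ for all $n$. By the triangle
inequality, $\sup_n\|\e^{\alpha|X|/4}U_\omega^n\Psi\|<\infty$ for every
finitely supported $\Psi$. The claim follows because $|j|^L\e^{-\alpha|j|/2}$
is bounded in $j$. \qed

\end{document}
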